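\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\title[Rectifiability by exchanging one point]{Rectifiability of self-contracted curves\\ by exchanging one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Daniilidis, David, Durand-Cartagena and Lemenant that the length of a self-contracted curve in $\R^n$, continuous or not, is at most a dimensional constant times the mean width of its convex hull. The length is controlled by the largest sum of mutual distances of $N$ points on the tail of the curve. This quantity is estimated by moving a single point, using only the triangle inequality and the pigeonhole principle. No angle estimate, hemisphere lemma or convexity argument is needed, and the proof applies unchanged to every norm. For the Euclidean norm, an optional trace computation makes the constant exponential in the dimension.
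\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and state of the art}

A curve is \emph{self-contracted} if its distance to any one of its points never increases before that point is reached. The notion is due to Daniilidis, Ley and Sabourau \cite{DLS}. It covers the gradient orbits of quasiconvex functions as well as proximal sequences, so a bound on the length of such curves yields convergence for all these systems at once.

The basic bound is \cite[Theorem~3.3]{DDDL}: every self-contracted curve $\gamma$ in the Euclidean space $\R^n$ satisfies
\begin{equation}\label{intro}
\ell(\gamma)\le C_n\,W(K),
\end{equation}
where $W(K)$ is the mean width of the closed convex hull $K$ of the curve. No regularity is assumed. Lipschitz curves had been treated by Manselli and Pucci \cite{MP}, and continuous planar curves in \cite{DLS}. Continuous curves in $\R^n$ were handled independently in \cite{LMV}.

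The proofs of \eqref{intro} that we know of fall into two families. The first goes back to \cite{MP} and measures the tail of the curve by its widths. A streamlined version is given by Ohta \cite[Section~2]{Oh}, in four steps:
\begin{itemize}
\item[(a)] from each point of the curve, the tail is seen under acute angles;
\item[(b)] an acute set of directions lies uniformly inside a hemisphere;
\item[(c)] the width of the tail therefore decreases in a whole cap of directions;
\item[(d)] this decrease is integrated over the sphere.
\end{itemize}
The integral can be replaced by a sum over a sufficiently fine net, as in \cite{DDD}; a discrete proof with a spherical net is given by Richt\'arik and Li \cite[Lemma~4.4]{RL}. These are the simplest proofs known to us.

The second family does not use the scalar product, and its proofs are much longer. Stepanov and Teplitskaya \cite{ST} established finite length for an arbitrary norm on $\R^n$. Zolotov \cite{Z} gave a metric argument, later extended in \cite{DT}. He carries a finite ordered set of points along the curve, deleting and appending blocks of points, and tracks a sum of their mutual distances with rapidly varying weights. A second lemma and Ramsey's theorem then extract from any long curve a large set without nearly flat triangles. Such sets are ruled out by a further theorem, which in $\R^n$ is that of Erd\H{o}s and F\"uredi \cite{EF}.

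\subsection{Contributions of this work}

We place $N$ points on the tail of the curve so as to make the plain sum of their mutual distances as large as possible. The proof then rests on one observation (Lemma~\ref{exchange}).
\begin{itemize}
\item If $N$ is large, then among any $N$ points of the tail there is one whose replacement by a given earlier point of the curve increases the sum by at least the distance moved.
\end{itemize}
Estimate \eqref{intro} follows by telescoping (Theorem~\ref{main}). The lemma takes the place of all four steps (a)--(d). Its proof consists of one use of the pigeonhole principle and three one-line estimates, and we never have to find a direction in which the tail shrinks. The complete argument is in Section~\ref{sec-proof} and quotes no earlier result.

The idea of using the mutual distances of boundedly many points as a potential is Zolotov's \cite{Z}, and his paper is the closest to ours in method. What is new here is the unweighted maximal sum and the exchange of a single point, which dispense with his weights, his updating procedure and the extraction steps. The telescoping of a monotone function of the tail comes from \cite{MP,DDDL}. The elementary inequality \eqref{half} below appears in \cite[Section~2.4]{Oh}, and sorting directions into small cells is a classical device, see \cite{EF}.

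The same argument gives two further results.
\begin{itemize}
\item Since no scalar product is involved, it proves the theorem of \cite{ST}, with a constant that does not depend on the norm (Corollary~\ref{norms}).
\item For the Euclidean norm, a sharper count gives $\ell(\gamma)\le e^{18n}\diam K$ (Proposition~\ref{better}).
\end{itemize}
The second item is not needed for \eqref{intro}. We include it because the constant produced by the short proof is doubly exponential in $n$, whereas \cite{DDDL} gives $2^{O(n^2)}$ and the method of \cite{MP} gives $2^{O(n\log n)}$, see \cite{GBR}. We claim no priority for the exponential rate. We recall an informal account by S.~Bubeck of unpublished exponential upper and lower bounds for convex gradient flows, attributed to O.~Angel, T.~Merch\'an and F.~Nazarov, although we cannot give a reference.

\section{Notation and preliminaries}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product of $\R^n$, and $\mathbb{S}^{n-1}$ for the unit sphere. By a \emph{curve} we mean an arbitrary map $\gamma:I\to\R^n$ on an interval $I\subset\R$. Its image is $\Gamma=\gamma(I)$, and its \emph{tail} at time $t\in I$ is
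\[
\Gamma(t)=\{\gamma(\tau):\tau\in I,\ \tau\ge t\}.
\]
Its \emph{length} is
\[
\ell(\gamma)=\sup\Big\{\sum_{k=0}^{m-1}\|\gamma(t_{k+1})-\gamma(t_k)\| \,:\, m\ge1,\ t_0<\dots<t_m\text{ in }I\Big\}.
\]

\begin{definition}[Self-contracted curve]
The curve $\gamma$ is \emph{self-contracted} if
\begin{equation}\label{SC}
\|\gamma(t_2)-\gamma(t_3)\|\le\|\gamma(t_1)-\gamma(t_3)\|\qquad\text{whenever }t_1\le t_2\le t_3 .
\end{equation}
\end{definition}

\begin{definition}[Mean width]
The \emph{mean width} $W(K)$ of a nonempty convex set $K\subset\R^n$ is the average over $u\in\mathbb{S}^{n-1}$ of $\sup_{x,y\in K}\langle x-y,u\rangle$.
\end{definition}

For distinct $x,y\in K$, this supremum is at least $|\langle x-y,u\rangle|\ge\langle x-y,u\rangle^2/\|x-y\|$. The last expression has average $\|x-y\|/n$, so
\begin{equation}\label{width}
\diam K\le n\,W(K).
\end{equation}
The mean width plays no other role below.

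\section{Rectifiability of self-contracted curves}

\subsection{Proof of the main result}\label{sec-proof}

Partition the compact set $\mathbb{S}^{n-1}$ into finitely many \emph{cells} of diameter at most $1/2$, and let $Q$ be their number. Fix an integer $N$ such that
\begin{equation}\label{harmonic}
1+\frac12+\dots+\frac1N>2Q .
\end{equation}
The choice of $N$ depends only on $n$.

\begin{lemma}[Exchange lemma]\label{exchange}
Let $y_1,\dots,y_N\in\R^n\setminus\{0\}$, not necessarily distinct, satisfy
\begin{equation}\label{hyp}
\|y_k-y_l\|\le\max\{\|y_k\|,\|y_l\|\}\qquad\text{for all }k,l .
\end{equation}
Then there is an index $i$ such that replacing $y_i$ by $0$ increases $\sum_{k<l}\|y_k-y_l\|$ by at least $\|y_i\|$.
\end{lemma}

\begin{proof}
Write $y_j=r_ju_j$ with $r_j=\|y_j\|$, and renumber so that $r_1\le\dots\le r_N$. Group the indices $j$ according to the cell that contains $u_j$. By \eqref{harmonic}, some group $J$ satisfies $\sum_{j\in J}1/j>2$. Let $i$ be its least element. Each term of this sum is at most $1/i$, so $J$ has more than $2i$ elements.

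Replacing $y_i$ by $0$ changes the sum of the distances by $\sum_{j\ne i}\delta_j$, where $\delta_j=\|y_j\|-\|y_j-y_i\|$. Now:
\begin{itemize}
\item if $j<i$, then $\delta_j\ge-r_i$, by the triangle inequality;
\item if $j>i$, then $\delta_j\ge0$, by \eqref{hyp};
\item if $j>i$ and $j\in J$, then $\delta_j\ge r_i/2$, because
\[
\|y_j-y_i\|=\|(r_j-r_i)u_j+r_i(u_j-u_i)\|\le(r_j-r_i)+r_i/2 .
\]
\end{itemize}
The first case occurs $i-1$ times and the third at least $2i$ times. Hence $\sum_{j\neq i}\delta_j\ge i\,r_i-(i-1)r_i=r_i$.
\end{proof}

\begin{theorem}\label{main}
Let $\gamma:I\to\R^n$ be a self-contracted curve and let $K$ be the closed convex hull of its image $\Gamma$. Then
\begin{equation}\label{length}
\ell(\gamma)\le N^2\diam\Gamma\le nN^2\,W(K).
\end{equation}
Thus \eqref{intro} holds with $C_n=nN^2$, and $\ell(\gamma)$ is finite whenever $\Gamma$ is bounded.
\end{theorem}

\begin{proof}
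The second inequality follows from \eqref{width}. For the first we may assume that $\Gamma$ is bounded. Define
\[
S(t)=\sup\Big\{\sum_{k<l}\|y_k-y_l\|\,:\,y_1,\dots,y_N\in\Gamma(t)\Big\},\qquad t\in I .
\]
The function $S$ is nonincreasing and $0\le S\le\frac12N^2\diam\Gamma$. So \eqref{length} follows by summing the next inequality along $t_0<\dots<t_m$.

\medskip

\textit{Claim}. For all $s<t$ in $I$,
\begin{equation}\label{drop}
\|\gamma(s)-\gamma(t)\|\le2\,\big(S(s)-S(t)\big).
\end{equation}

\textit{Proof of the Claim}. We may assume that $\gamma(s)\neq\gamma(t)$ and, after a translation, that $\gamma(s)=0$. For $t\le\tau\le\tau'$, condition \eqref{SC} gives $\|\gamma(\tau)-\gamma(\tau')\|\le\|\gamma(\tau')\|$. Hence any points $y_1,\dots,y_N$ of $\Gamma(t)$ satisfy \eqref{hyp}. Taking $\tau=t$, we also get
\begin{equation}\label{half}
0<\|\gamma(t)\|\le\|\gamma(t)-y_k\|+\|y_k\|\le2\|y_k\|\qquad\text{for all }k .
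\end{equation}
Replace by $\gamma(s)=0$ the point $y_i$ provided by Lemma~\ref{exchange}. The new $N$ points lie in $\Gamma(s)$, and therefore
\[
S(s)\ge\sum_{k<l}\|y_k-y_l\|+\|y_i\|\ge\sum_{k<l}\|y_k-y_l\|+\tfrac12\|\gamma(t)\| .
\]
Taking the supremum over $y_1,\dots,y_N\in\Gamma(t)$ gives \eqref{drop}.
\end{proof}

\subsection{Improving the constant}

Theorem~\ref{main} is now proved, and this subsection concerns only the size of $N$. With the help of the scalar product, the number of cells in \eqref{harmonic} can be replaced by a multiple of the dimension. The tool is the standard comparison between the trace and the Frobenius norm of a matrix with few positive eigenvalues. Its low-rank form is applied to a related counting problem in \cite{CDMMS}.

\begin{proposition}[Exponential bound]\label{better}
Lemma~\ref{exchange} remains true if \eqref{harmonic} is replaced by $H:=\sum_{j=1}^N1/j>9n$. Consequently, every self-contracted curve in $\R^n$ satisfies $\ell(\gamma)\le e^{18n}\diam\Gamma$.
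\end{proposition}

\begin{proof}
Number the points $y_j=r_ju_j$ as before. For $i<j$ put $\delta_{ij}=r_j-\|y_j-y_i\|$. By \eqref{hyp} and the triangle inequality, $0\le\delta_{ij}\le r_i$. When $y_i$ is replaced by $0$, the indices $j<i$ cost at most $(i-1)r_i$ in total. So it suffices to find $i$ with $\sum_{j>i}\delta_{ij}\ge i\,r_i$. Suppose there is none, and set
\[
a_{ij}=\langle u_i,u_j\rangle-\frac{\min\{r_i^2,r_j^2\}}{2r_ir_j},\qquad 1\le i,j\le N.
\]
Then $a_{ii}=1/2$, and for $i<j$,
\[
0\le a_{ij}=\frac{r_j^2-\|y_j-y_i\|^2}{2r_ir_j}\le\frac{\delta_{ij}}{r_i}\le1 .
\]
It follows that $\sum_{j>i}a_{ij}^2\le i$ for every $i$. The symmetric matrix $B=(a_{ij}/\sqrt{ij})$ thus satisfies
\[
\tr B=\frac H2,\qquad
\tr B^2=\sum_i\frac1{4i^2}+2\sum_{i<j}\frac{a_{ij}^2}{ij}\le\frac H4+2H=\frac{9H}4 .
\]

On the other hand $B=G-M$, where $G$ is the Gram matrix of the vectors $u_i/\sqrt i$ in $\R^n$, and $M$ is the Gram matrix of the functions $\mathbf 1_{(0,r_i^2)}/(r_i\sqrt{2i})$ in $L^2(\R)$. Hence $B$ is negative semidefinite on $\ker G$, which has codimension at most $n$. So $B$ has at most $n$ positive eigenvalues, and their sum is at least $\tr B>0$. By the Cauchy--Schwarz inequality, $(\tr B)^2\le n\tr B^2$. This gives $H\le9n$, a contradiction.

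Since $H>\log(N+1)$, the proof of Theorem~\ref{main} can be run with $N=\lfloor e^{9n}\rfloor$, which yields the stated bound.
\end{proof}

\section{Applications}

\subsection{Curves in normed spaces}

Self-contractedness, length and diameter make sense for any norm. We recover the main theorem of \cite{ST} in the following form.

\begin{corollary}[Arbitrary norms]\label{norms}
Every self-contracted curve in an $n$-dimensional real normed space satisfies $\ell(\gamma)\le\exp(4\cdot9^n)\diam\Gamma$.
\end{corollary}

\begin{proof}
Lemma~\ref{exchange} and the first inequality of \eqref{length} were derived from the axioms of a norm and the partition into cells, so it remains to bound $Q$. Take a maximal family of unit vectors with mutual distances at least $1/4$. The open balls of radius $1/8$ around them are disjoint and lie in a ball of radius $9/8$. By comparing volumes, the family has at most $9^n$ members. By maximality, the balls of radius $1/4$ around them cover the unit sphere. We may therefore take $Q\le9^n$, and $N=\lfloor\exp(2\cdot9^n)\rfloor$ satisfies \eqref{harmonic}.
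\end{proof}

\subsection{Proximal sequences}

We return to the Euclidean norm and give an explicit constant in the discrete application of \cite[Section~4.3]{DDDL}, following the argument used there.

\begin{corollary}[Length of a proximal sequence]
Let $f:\R^n\to\R$ be convex, let $x_0\in\R^n$ and $\lambda_0,\lambda_1,\ldots>0$, and let $x_{i+1}$ be the minimizer of $x\mapsto f(x)+\|x-x_i\|^2/(2\lambda_i)$. If the sequence $\{x_i\}$ is bounded, then it converges to a point $x_\infty$ and
\[
\sum_{i\ge0}\|x_{i+1}-x_i\|\le2e^{18n}\|x_0-x_\infty\| .
\]
\end{corollary}

\begin{proof}
By minimality, $f(x_{i+1})\le f(x_i)$, and $x_{i+1}$ is the point nearest to $x_i$ in the closed convex set $\{f\le f(x_{i+1})\}$. This set contains $x_k$ for every $k>i$, and the projection onto it is $1$-Lipschitz. Hence $\|x_{i+1}-x_k\|\le\|x_i-x_k\|$, so the curve $\gamma(t)=x_{\lfloor t\rfloor}$, $t\ge0$, is self-contracted. By Proposition~\ref{better} the series is at most $e^{18n}\diam\Gamma$, and in particular $\{x_i\}$ converges. Letting $k\to\infty$ in $\|x_i-x_k\|\le\|x_0-x_k\|$ shows that $\diam\Gamma\le2\|x_0-x_\infty\|$.
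\end{proof}

\end{document}
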